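\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}
\def\bfQ{\mathbf Q}\def\bfA{\mathbf A}\def\Gm{\mathbf G_m}
\def\calO{\mathcal O}\def\calC{\mathcal C}\def\calA{\mathcal A}
\def\calJ{\mathcal J}\def\calR{\mathcal R}
\def\gta{\mathfrak a}\def\gtb{\mathfrak b}\def\gtm{\mathfrak m}
\def\gtp{\mathfrak p}\def\gtq{\mathfrak q}\def\gtw{\mathfrak w}
\def\ot{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title[Arbitrary boundaries and preserved singularities]{Functorial desingularization over $\bfQ$: arbitrary boundaries and the singularities that can be preserved}
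\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Temkin's functorial desingularization of quasi-excellent $\bfQ$-schemes with boundaries to unordered families of arbitrary closed subschemes. The centers are regular, and one can preserve the whole locus where the family is monomial. We then determine all finite lists of singularities that can replace simple normal crossings in a functorial theorem of this kind, when arbitrary centers are allowed. The answer is a condition on automorphism groups. It holds for toroidal singularities, hyperplane arrangements, cusps and $E_8$, and it fails for ordinary double points.
\end{abstract}

\maketitle

\section{Introduction}
A desingularization theorem singles out a class of good points. It asserts that all points can be made good without modifying those which are good from the start. In the main theorem of \cite{T}, recalled as Theorem~\ref{Tth} below, the input is a quasi-excellent (qe) scheme $X$ over $\bfQ$ with an ordered family of locally principal subschemes. The good points are those where $X$ is regular and the family has simple normal crossings (snc).

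This paper enlarges both the input and the preserved locus. First, we allow subschemes of any codimension, possibly non-reduced, and preserve all points where they are simultaneously monomial. As far as we know, this is new already for smooth subvarieties of a smooth complex variety. Second, we find the exact limit of such extensions by classifying the singularities that can be preserved functorially.

\subsection{Main results}
By a {\em boundary} on $X$ we mean any finite family $B=\{B_i\}$ of closed subschemes. Their ideals are denoted $I_i$. Our data are triples $(X,B,U)$, where $U\subseteq X$ is the open set to be preserved. A rule assigning blow up sequences to such data is {\em functorial} if it commutes, up to omitting empty blow ups, with pulling back the data along regular morphisms. If $X'\to X$ is an isomorphism over $U$, then $B'_i$ denotes the schematic closure of $B_i\cap U$ in $X'$.

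\subsubsection{Monomial boundaries}
We say that $B$ is {\em monomial} at $x$ if $\calO_{X,x}$ is regular and has a regular system of parameters in which every $I_i$ is generated by monomials. The zero and unit ideals are allowed. If every proper $I_i$ is generated by a subset of the parameters, we say that $B$ is a {\em coordinate} boundary at $x$. This is the snc condition in arbitrary codimension.

\begin{theor}\label{month}
Let $X$ be a noetherian qe scheme over $\bfQ$, and let $B$ be a boundary which is monomial at all points of an open set $U$. There is a blow up sequence $f\colon X'\to X$ such that

(i) the centers of $f$ are regular and lie over $X\setminus U$, the scheme $X'$ is regular, and $f^{-1}(X\setminus U)$ is the support of an snc divisor $E$;

(ii) each point of $X'$ has a regular system of parameters in which $B'$ is monomial and the components of $E$ are given by parameters that do not occur in these monomials; in particular, the same monomials describe $B$ at some point of $U$;

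(iii) $f$ is functorial and does not depend on an ordering of $B$.
\end{theor}

\begin{cor}\label{sncor}
(i) If $U$ is the whole locus where $B$ is a coordinate boundary, then $B'$ and $E$ together form a coordinate boundary, and $f$ is functorial in the pair $(X,B)$.

(ii) Theorem~\ref{Tth} holds with a blow up sequence that is independent of the order of the boundary.
\end{cor}

Part (ii) confirms an expectation expressed in \cite[\S1.1]{T}.

\begin{rem}
(i) The parameters must exist Zariski-locally on $U$. The Whitney umbrella shows that \'etale-local parameters are not enough, see \cite{Kol} and \cite[Appendix]{T}.

(ii) As in \cite{T}, we do not claim that the centers have normal crossings with the intermediate exceptional divisors. The centers may also meet the intermediate good loci. In higher codimension this is unavoidable, see Example~\ref{limexam}(i).
\end{rem}

\subsubsection{The singularities that can be preserved}\label{germsec}
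Fix a field $k$ of characteristic zero. A {\em germ} $A=(A,\gtm,\{\gta_i\})$ is the completion of a $k$-scheme of finite type with a boundary at a rational point, such that each $k$-derivation preserving all $\gta_i$ preserves $\gtm$. This condition means that no smooth factor splits off.

For a point $x$ of a qe $k$-scheme, let $R_x$ be the completed strict henselization at $x$ and $\Omega$ its residue field. We say that $x$ has {\em type} $A$ if there is a $k$-isomorphism
\[
R_x\simeq A\ot_k\Omega[[u_1,\dots,u_s]]
\]
matching the boundaries. A family $E$ of Cartier divisors is {\em transversal} at $x$ if, in addition, its members through $x$ are given by distinct variables $u_l$. A finite set $\calC$ of germs is {\em open} if for each $A\in\calC$ all points of $\Spec A$ have types in $\calC$.

A {\em desingularization preserving $\calC$} is a functorial rule of the following kind. Its input is a triple $(X,B,U)$, where $X$ is a noetherian qe $k$-scheme and all points of $U$ have types in $\calC$. Its output is a blow up sequence $f\colon X'\to X$ with centers over $X\setminus U$. We require that all points of $(X',B')$ have types in $\calC$, and that $f^{-1}(X\setminus U)$ is the support of an everywhere transversal family of Cartier divisors.

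The automorphisms of a germ that preserve $\gtm$ and each $\gta_i$ form an affine group scheme $G$ over $k$. It has a Levi decomposition $G=G_u\rtimes L$, see \cite{HM}. Here $G_u$ is pro-unipotent, and $L\subseteq\GL(\gtm/\gtm^2)$ is reductive but possibly disconnected.

\begin{theor}\label{classth}
Let $\calC$ be a finite open set of germs. Consider the following conditions on a germ:

(a) the product of $L$ with some split torus is isomorphic to a product of groups $\GL_n$;

(b) some central cocharacter of $L$ has only positive weights on $\gtm/\gtm^2$ and on $\Lie G_u$.

\noindent If all germs of $\calC$ satisfy (a) and (b), then a desingularization preserving $\calC$ exists. If $k$ is algebraically closed, then the converse holds.
\end{theor}

For snc boundaries $L$ is a torus, and the homotheties satisfy (b). Other cases are listed in \S\ref{examsec}. The centers in Theorem~\ref{classth} cannot be taken regular in general, see Example~\ref{limexam}(ii).

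\subsubsection{Compactifications}
Applying the two theorems to a Nagata compactification gives the following.

\begin{cor}
Let $U$ be separated and of finite type over a noetherian qe $k$-scheme $Z$, and let $B$ be a boundary on $U$. Assume that $B$ is monomial, or that all types of $(U,B)$ lie in a finite open set satisfying (a) and (b). Then $(U,B)$ has a compactification over $Z$ with no new types and with a transversal divisor at infinity.
\end{cor}

\subsection{Overview}

\subsubsection{Earlier work}
For varieties, the snc locus of a divisor is preserved in \cite{Sz} and \cite{BM}. Bierstone and Vera Pacheco treat semi-snc and stable-snc singularities in \cite{BV1} and \cite{BV2}. Stable-snc means that the components are smooth and transverse in some ambient manifold. Each of their blow ups avoids the current good locus, and they show that their theorem fails for general unions of coordinate subspaces. W{\l}odarczyk preserves the toroidal locus of a variety in \cite{W1}.

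For qe schemes, a new approach by weighted blow ups is given in \cite{W3}. The good loci there are those of snc divisors and of one regular subscheme transverse to them. If the output is allowed to be a stack, then normal crossings can also be preserved, see \cite{BB}, \cite{W2} and \cite{AT}. The last of these papers formulates a general principle for such results. Our outputs are always schemes.

\subsubsection{The method}
We treat the equisingular strata of $U$ one at a time, starting from the deepest one. Theorem~\ref{Tth} makes the closure $S$ of the stratum regular. We extend the normal cone of the stratum to a locally constant family over $S$, and we blow up $X$ until this family becomes the actual normal cone. A rigidity lemma then shows that $X$ is formally trivial along $S$.

Several ingredients have precedents. Blowing up $S\cap E$ repeatedly is N\'eron's smoothening; it is used for normal crossings in \cite{BBR} and \cite{BB}. Lemma~\ref{riglem} is an analogue of the splitting theorems of those papers, and Lemma~\ref{latlem} is a variant of the cleaning procedure of \cite{BM}. The filtration in Step~2 of \S\ref{necsec} is a standard device in the theory of parahoric torsors. We claim no novelty for Lemma~\ref{princlem}.

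The common tools are collected in \S\ref{toolsec}. Theorem~\ref{month} is proved in \S\ref{monsec}, and Theorem~\ref{classth} in \S\ref{classsec}. All schemes to be blown up are noetherian, qe and of characteristic zero.

\section{Blow ups along a stratum}\label{toolsec}

\subsection{Divisorial boundaries and principalization}
Let $E=\{E_l\}$ be an ordered family of locally principal subschemes of $X$. Its {\em complete transform} under the blow up along $V$ is formed as follows. From the pullback of each $E_l$ one subtracts the exceptional divisors of those connected components of $V$ which lie in $E_l$. Then one appends the whole exceptional divisor as the last member.

We call $E$ {\em snc} at $x$ if $X$ is regular at $x$ and the members through $x$ are given by distinct elements of a regular system of parameters. The pair $(X,E)$ is {\em semi-regular} at $x$ if this holds after discarding the members that equal $X$ near $x$.

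\begin{theor}[{\cite[\S1.1]{T}}]\label{Tth}
For every $(X,E)$ there is a functorial blow up sequence with regular centers, disjoint from the preimage of the semi-regular locus, after which $X$ with the complete transform of $E$ is semi-regular.
\end{theor}

A blow up sequence of a closed subscheme $S\subseteq X$ can be {\em pushed forward} to $X$ by blowing up the same centers. Complete transforms then commute with restriction to the strict transforms of $S$, see \cite[\S2.2]{T}.

\begin{lem}\label{princlem}
Let $E$ be snc on $S$, and let $\gtb\subseteq\calO_S$ have nowhere dense zero set. There is a functorial blow up sequence with regular centers over $V(\gtb)$ after which $\gtb$ becomes a product of pullbacks of exceptional ideals and the complete transform of $E$ is snc.
\end{lem}
\begin{proof}
Glue two copies of $S$ along $V(\gtb)$ to a scheme $Y$, so that $\calO_Y=\calO_S\cdot(1,1)+\gtb\cdot(1,0)$. Apply Theorem~\ref{Tth} to $(Y,\emptyset)$. The centers are invariant under the involution exchanging the copies.

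A connected component of the first center that meets $V(\gtb)$ is invariant and irreducible. So it lies in both copies, and hence in $V(\gtb)$. The other components come in pairs. Thus the center determines a regular center in $S$, with blow up $S_1$.

Near $V(\gtb)$, let $J\supseteq\gtb$ be the ideal of this center in $S$. Its ideal in $Y$ is $J_Y=J\calO_Y+\gtb\cdot(1,0)$, and $J_Y^2=JJ_Y$. So the blow up of $Y$ is covered by the charts of elements $t\in J$, and
\[
\calO_Y[J_Y/t]=\calO_S[J/t]\cdot(1,1)+(\gtb/t)\,\calO_S[J/t]\cdot(1,0).
\]
Hence it is the double of $S_1$ along the quotient of $\gtb\calO_{S_1}$ by an exceptional ideal, and the argument can be repeated. The last double is regular, so its gluing ideal is the unit ideal. Finally, apply Theorem~\ref{Tth} to the complete transform of $E$.
\end{proof}

We recall two facts about a finite module $Q$ of generic rank $r$ over a noetherian local domain.

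(F1) If $\Fitt_r(Q)=(b)$, then $Q$ is generated by $r$ elements together with elements killed by $b$. In particular, $Q$ modulo torsion is free. This is Cramer's rule, applied to a minor that generates $\Fitt_r(Q)$.

(F2) If $Q$ is the cokernel of an injective square matrix and all its Fitting ideals are principal, then the matrix can be diagonalized by row and column operations.

\subsection{Induction on the strata}\label{indsec}
We will work with data $(X,B,E)$, where $E$ is an ordered family of Cartier divisors, $U=X\setminus|E|$, and each $B_i$ is the schematic closure of $B_i\cap U$. All centers lie in $|E|$. After a blow up we replace $B$ by $B'$ and, unless stated otherwise, $E$ by its complete transform.

For each of the two theorems we will define {\em good} points and their {\em levels}, which are natural numbers. They will have the following properties.

(G1) Under a regular morphism, a point over a good point is good and has the same level.

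(G2) Generizations of good points are good.

(G3) Assume that all points of $U$ are good. Then the level is bounded on $U$. If $d$ is a bound, the points of level $d$ form a closed subset of $U$. Its reduced closure $S\subseteq X$ has $E|_S$ snc at every good point of $S$.

Consider the following assertion in the situation of (G3).

\medskip
$(*)$ {\em There is a functorial blow up sequence, whose centers contain no point over a good point, after which all points of the strict transform of $S$ are good.}

\begin{lem}\label{indlem}
If $(*)$ always holds, then there is a sequence of the same kind after which all points of $X$ are good.
\end{lem}
\begin{proof}
We use induction on $d$; for $d=-1$ the scheme is empty. Apply $(*)$, taking the empty sequence if $S=\emptyset$. Then apply the induction hypothesis to $X\setminus S$. The generic points of the images of the new centers are not good. By (G2), their closures in $X$ miss $S$. So the second sequence extends to $X$ by the identity near $S$. The result is independent of $d$, and it is functorial by (G1).
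\end{proof}

Both proofs of $(*)$ begin by pushing forward the desingularization of $(S,E|_S)$. By (G3), this does not affect good points. So {\em we may assume that $S$ is regular and $E|_S$ is snc}. Let $I$ be the ideal of $S$. The constructions below are performed simultaneously on all components of $S$. We describe them on one component, with generic point $\eta$.

To {\em principalize} an ideal on $S$ will mean to push forward the sequence of Lemma~\ref{princlem}. This will only be done to ideals that are trivial at all good points. If $X_1\to X$ is such a sequence and $I_1$ is the ideal of the strict transform $S_1$, then near $S_1$
\begin{equation}\label{Ieq}
I\calO_{X_1}=eI_1,
\end{equation}
where $e$ is the product of the exceptional equations. Indeed, for one center with ideal $I+(c_1,\dots,c_r)$, where the $c_l$ are regular parameters on $S$, the quotient of the $c_1$-chart by $I/c_1$ is $\calO_S[T_2,\dots,T_r]/(c_1T_l-c_l)=\calO_{S_1}$.

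\subsection{Rigidity}
Give the variables $x=(x_1,\dots,x_c)$ positive integral weights. Initial forms are the terms of lowest weight.

\begin{lem}\label{riglem}
Let $R_0$ be a noetherian domain containing $k$. Let $J_i\subseteq k[x]$ be finitely many homogeneous ideals, and let $I_i\subseteq R_0[[x]]$ have initial ideals $J_iR_0[x]$. Assume that for some field $\Omega\supseteq R_0$ there is an $\Omega$-automorphism $\varphi$ of $\Omega[[x]]$ which is the identity on the associated graded ring and takes each $J_i\Omega[[x]]$ to $I_i\Omega[[x]]$. Then such an automorphism exists over $R_0$.
\end{lem}
\begin{proof}
Fix homogeneous generators $\Phi$ of the $J_i$. Say that the ideals are {\em $d$-close} if each generator $\Phi\in J_i$, of weight $a$, has a lift $\Phi+\Phi'+\cdots\in I_i$, where $\Phi'$ has weight $a+d$ and the remaining terms have higher weight. They are $1$-close by assumption.

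Suppose that they are $d$-close. Write $\varphi(x_j)=x_j+\xi(x_j)+\cdots$, where $\xi$ is a homogeneous derivation of weight $e\ge1$. The difference of $\varphi(\Phi)$ and the lift lies in $I_i\Omega[[x]]$, whose initial ideal is $J_i\Omega[x]$. If $e<d$, it follows that $\xi$ preserves each $J_i\Omega[x]$. We can then replace $\varphi$ by $\varphi\circ\exp(-\xi)$, which increases $e$. So we may take $e=d$, and then
\[
\xi(\Phi)\equiv\Phi'\pmod{J_i}\qquad\text{for all $i$ and all generators $\Phi\in J_i$}.
\]
This is a finite linear system for the coefficients of $\xi$, with matrix over $k$ and right-hand side in $R_0$. It is solvable in $\Omega$, hence in $R_0$. For a solution $\xi$ over $R_0$, the ideals $\exp(-\xi)(I_i)$ satisfy the same hypotheses and are $(d+1)$-close.

The compositions of these automorphisms converge to some $\psi$. Ideals of $R_0[[x]]$ are $(x)$-adically closed, so $J_i\subseteq\psi(I_i)$. The initial ideals agree, and hence $\psi(I_i)=J_iR_0[[x]]$.
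\end{proof}

\section{Monomial boundaries}\label{monsec}

\subsection{Ideals attached to the coordinates}
Let $O$ be a regular local $\bfQ$-algebra with parameters $t_1,\dots,t_n$ and monomial ideals $I_i=J_i(t)$. Call $t_j$ {\em essential} if it occurs in a minimal monomial generator of some $I_i$. Let $\gtp_j$ be the ideal generated by the monomials $g$ such that
\[
t^a\in I_i\ \text{ and }\ a_j>0\quad\Longrightarrow\quad g\,t^a/t_j\in I_i .
\]
Then $t_j\in\gtp_j$, and $\gtp_j$ is generated by monomials in the essential parameters. It is proper if and only if $t_j$ is essential.

\begin{lem}\label{monlem}
(i) If $t_l\in\gtp_j$, then $\gtp_l\subseteq\gtp_j$. The set of ideals $\gtp_j$ does not depend on the system of parameters in which the $I_i$ are monomial. Hence neither does the ideal generated by the essential parameters.

(ii) If $y_j\in\gtp_j$ form a regular system of parameters, then $I_i=J_i(y)$.

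(iii) If a prime $\gtq=(t_j)_{j\in\sigma}$ is associated to some $\gtp_l$, then all $t_j$ with $j\in\sigma$ are essential in $O_\gtq$.
\end{lem}
\begin{proof}
(i) We may assume that $O=\kappa[[t]]$. Call a derivation {\em logarithmic} if it preserves all $I_i$, and call an ideal {\em stable} if all logarithmic derivations preserve it. Stable ideals are monomial, because each $t_j\partial_j$ is logarithmic.

Any derivation has the form $\delta_0+\sum g_j\partial_j$, where $\delta_0$ kills the parameters and so preserves all monomial ideals. Decomposing by multidegree, we see that it is logarithmic if and only if $g_j\in\gtp_j$ for all $j$. If $g\in\gtp_j$ and $h\in\gtp_l$ are monomials with $t_l\mid g$, then applying the definition twice gives $hg/t_l\in\gtp_j$. Thus $\gtp_j$ is the smallest stable ideal containing $t_j$. This proves the first claim.

Let $t'$ be another system, with ideals $\gtp'_l$. For each $j$ there is an $l$ such that $t'_l$ occurs in the linear part of $t_j$, and $t_j$ occurs in the linear part of $t'_l$. Stable ideals are monomial in both systems, so $t'_l\in\gtp_j$ and $t_j\in\gtp'_l$. Hence $\gtp_j=\gtp'_l$. The ideal generated by the essential parameters is the sum of the proper $\gtp_j$.

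(ii) Replacing the factors of $t^a\in I_i$ one at a time gives $\prod\gtp_j^{a_j}\subseteq I_i$. So $J_i(y)\subseteq I_i$, and the two quotient rings have the same Hilbert--Samuel function.

(iii) If $j\in\sigma$ and $t_j$ is not essential in $O_\gtq$, then $\gtp_j$ contains a monomial $g\notin\gtq$. Since $g\partial_j$ preserves $\gtp_l$, the element $t_j$ is not a zero divisor on $O_\gtq/\gtp_lO_\gtq$. So $\gtq$ is not associated to $\gtp_l$.
\end{proof}

In this section the data $(X,B,E)$ have regular $X$. A point is {\em good} if it has parameters as in Theorem~\ref{month}(ii), with distinct members of $E$ given by distinct parameters. Its {\em level} is the number of essential parameters of $B$.

The parameters at a good point define an snc divisor on a neighborhood, because $X$ is qe. All points of a small neighborhood are therefore good. The level there is constant on the zero set of the essential parameters, and it is smaller elsewhere. Properties (G1)--(G3) follow.

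\subsection{Changing the conormal bundle}
Let $S$ be as at the end of \S\ref{indsec}, and let $M=I/I^2$. This is a vector bundle of rank $d$.

\begin{lem}\label{latlem}
Let $M'\subseteq M$ be a subsheaf. Assume that locally $I=(x_1,\dots,x_d)$ and $M'$ is spanned by the $m_jx_j$, where the $m_j$ are monomials in the equations of $E$. Then there is a functorial blow up sequence with regular centers over the support of $M/M'$ which does not change $S$, keeps $E|_S$ snc, and after which
\[
I=(m_1x_1/m^2,\dots,m_dx_d/m^2),\qquad m=\operatorname{lcm}(m_1,\dots,m_d).
\]
\end{lem}
\begin{proof}
Take the first $E_l$ such that $M'\ne M$ along some connected component of $S\cap E_l$. Let $\Sigma$ be the union of these components, and let $w$ be a local equation of $E_l$. The saturation $W$ of the image of $M'$ in $M|_\Sigma$ is the subbundle spanned by the $x_j$ with $w\nmid m_j$.

Blow up $\Sigma$. The exceptional divisor is a projective bundle over $\Sigma$, and $W$ consists of linear forms on it. Their common zero locus $C$ is a projective subbundle, hence it is regular. Blow up $C$.

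Both centers cut out $\Sigma$ on $S$. So $S$ is unchanged, and in $E|_S$ the divisor $\Sigma$ is merely moved to the last place. The new generators of $I$ are $x_j/w^2$ if $w\nmid m_j$, and $x_j/w$ otherwise. In this basis $w^{-2}M'$ has the same form as before, with each positive exponent of $w$ decreased by one. Repeat until all $m_j$ equal $1$.
\end{proof}

\subsection{Proof of Theorem \ref{month}}
First we desingularize $(X,\emptyset)$ and blow up the connected components that miss $U$. Then we apply Lemma~\ref{princlem} to the reduced ideal of the complement of $U$. This produces data $(X,B,E)$ with the same $U$. By Lemma~\ref{indlem}, it remains to prove $(*)$ with regular centers.

Choose monomial parameters $t_1,\dots,t_d$ at $\eta$, with $I_i=J_i(t)$. They are all essential. Let $W_j\subseteq M_\eta$ be the image of $\gtp_j$. Call a basis $(e_j)$ of $M_\eta$ {\em adapted} if $e_j\in W_j$ for all $j$. By Lemma~\ref{monlem}(ii), an adapted basis lifts to parameters $y$ at $\eta$ with $I_i=J_i(y)$.

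By \eqref{Ieq}, principalization replaces $M$ by its pullback twisted with a line bundle. We transform subsheaves of $M$ in the same way, taking images in the new $M$.

\smallskip
Step 1. {\em We can achieve that $M$ locally has an adapted basis.}
Let $\alpha$ run over the distinct spaces $W_j$, ordered by inclusion. Set
\[
M_\alpha=M\cap\alpha,\qquad Q_\alpha=M_\alpha\Big/\sum_{\beta<\alpha}M_\beta .
\]
The generic rank $r_\alpha$ of $Q_\alpha$ is the number of $j$ with $W_j=\alpha$. By Lemma~\ref{monlem}(i), these sheaves are independent of $t$, and the $Q_\alpha$ are free at good points.

Principalize $\prod_\alpha\Fitt_{r_\alpha}(Q_\alpha)$, and let $b$ be a local generator of its pullback. Using the transformed subsheaves, set
\[
M'=\sum_\alpha b^{\dim\alpha}M_\alpha\subseteq M .
\]
By (F1), locally there are $r_\alpha$ elements $e_{\alpha,l}\in M_\alpha$ such that
\[
M_\alpha\subseteq\sum_l\calO_Se_{\alpha,l}+b^{-1}\sum_{\beta<\alpha}M_\beta .
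\]
Since $\dim\beta<\dim\alpha$ for $\beta<\alpha$, induction on $\alpha$ shows that the $d$ elements $b^{\dim\alpha}e_{\alpha,l}$ generate $M'$. So they form an adapted basis of $M'$.

At good points $M'=M$. Principalize the product of all Fitting ideals of $M/M'$. By (F2), Lemma~\ref{latlem} now applies, and it replaces $M$ by a twist of $M'$.

\smallskip
Step 2. {\em We can achieve in addition that $\gr_I(\calO_X/I_i)=\calO_S[x]/J_i(x)$ for local generators $x_j$ of $I$ giving an adapted basis.}
This equality holds at $\eta$, so it holds modulo $\calO_S$-torsion. The torsion is a finitely generated ideal of the graded algebra, and it vanishes at good points. Let $\gtb\subseteq\calO_S$ be its annihilator, taken for all $i$ together. For $b\in\gtb$ and $x^a\in J_i(x)$ we have
\[
bx^a\in I_i+I^{|a|+1}.
\]

Principalize $\gtb$. The new $I_i$ is saturated with respect to $E$. So, by \eqref{Ieq}, the same relation holds for the new generators $x_j/e$, and we can now take for $b$ the monomial that generates the pullback of $\gtb$.

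Apply Lemma~\ref{latlem} with $M'=bM$. This substitutes $x_j=bx'_j$. Dividing by $b^{|a|+1}$ gives $x'^a\in I_i+I^{|a|+1}$ for the new ideals. Thus $\gr_I(\calO_X/I_i)$ is a quotient of the free module $\calO_S[x']/J_i(x')$. They agree at $\eta$, so they are equal.

\smallskip
Step 3. {\em Every point $s\in S$ is now good.}
Set $O=\calO_{X,s}$. Complete the $x_j$ to a regular system of parameters by elements $u_l\in O$ that include the equations of $E$. Write $R=\widehat O=R_0[[x]]$ with $R_0=\kappa[[u]]$. Lifting the adapted basis to monomial parameters at $\eta$ gives an automorphism as in Lemma~\ref{riglem}, with all weights equal to $1$ and $\Omega=\operatorname{Frac}R_0$. So $R=R_0[[z]]$ with $I_iR=J_i(z)R$ and $z_j\equiv x_j\bmod I^2R$.

It remains to find such parameters in $O$. Let $\gtp_j(z)\subseteq R$ be the ideal attached to $z_j$. Both $t$ and $z$ are monomial parameters in $R_{(z)}$. So $\gtp_j(z)R_{(z)}=\gtp_lR_{(z)}$ for some $l$. Set $P=\gtp_l\cap O$. We claim that $PR=\gtp_j(z)$.

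It suffices to show that each associated prime $\gtq'$ of $PR$ lies in $(z)$, since this is clear for $\gtp_j(z)$. As $O\to R$ is regular, $\gtq'$ is a minimal prime over $\gtq R$, where $\gtq$ is associated to $P$. By Lemma~\ref{monlem}(iii), the level of $\gtq$ equals its height. The same is then true of $\gtq'$. But the level of $\gtq'$ is at most the number of $z_j$ that it contains. So $\gtq'$ is generated by some of the $z_j$, and the claim follows.

Hence we can choose $y_j\in O\cap\gtp_j(z)$ congruent to $z_j$ modulo $\gtm_s^2R$. By Lemma~\ref{monlem}(ii) and faithful flatness, $I_i=J_i(y)$ in $O$. So $s$ is good.

\smallskip
The sheaves used in Steps 1 and 2 commute with regular base change, and they involve no ordering of $B$ or of the spaces $W_j$. This proves $(*)$ and the theorem. The last assertion of (ii) follows by passing to the generic point of the zero set of the essential parameters, which lies in $U$.\qed

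\subsection{Proof of Corollary \ref{sncor}}
(i) We only have to show that the coordinate condition descends along a regular local homomorphism $O\to O'$. The rings $O$ and $O/I_i$, for proper $I_i$, are regular. Let $W_i$ be the image of such an $I_i$ in $\gtm/\gtm^2$. The $W_i$ generate a distributive lattice, and each $\bigcap_{i\in\sigma}I_i$ maps onto $\bigcap_{i\in\sigma}W_i$, since both facts can be checked over $O'$. By distributivity, there is a basis of $\gtm/\gtm^2$ containing a basis of each $W_i$. Lift each basis vector to the intersection of those $I_i$ whose $W_i$ contains it. These are the required parameters.

(ii) Take for $U$ the semi-regular locus. Then $B'$ together with $E$ is semi-regular. The divisorial part of the complete transform of $B$ consists of the divisorial parts of the $B'_i$ and multiples of connected components of the $E_l$.

For each $l$ in turn, blow up $E_l$. Then blow up, repeatedly, the union of those connected components of $E_l$ whose total multiplicity in the divisorial part exceeds one. Such a blow up does not change the scheme. It lowers each positive multiplicity of the component by one, and it appends one copy of the component. At the end each component occurs exactly once, in a member contained in $E_l$. So the complete transform is semi-regular.\qed

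\section{General singularities}\label{classsec}

\subsection{Types}
A {\em chart} is a flat local $k$-homomorphism $\phi\colon A\to R$ with regular closed fiber, where $R$ is a complete noetherian local ring with ideals $I_i=\phi(\gta_i)R$. Choose a coefficient field $\Omega\supseteq k$ and lifts $u$ of parameters of the fiber. Then $R=A\ot R_0$ with $R_0=\Omega[[u]]$. So $x$ has type $A$ exactly when $R_x$ has a chart. Charts are regular homomorphisms by \cite{An}.

We will use the following standard fact. If two complete noetherian local algebras with finitely many ideals, over an algebraically closed residue field, become isomorphic over a field extension, then they are isomorphic. Indeed, the isomorphisms of their truncations form non-empty torsors under algebraic groups, and the images of these torsors in one another stabilize.

\begin{lem}\label{typelem}
(i) For a chart $A\to R$, the ideal $\gtm R$ is the largest proper ideal stable under all $k$-derivations preserving the $I_i$. Hence $R$ determines $A$ over $\bar k$, and two charts $A\to R$ differ by an element of $G(R_0)$.

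(ii) Types and transversality ascend and descend along regular morphisms.

(iii) If $\xi\in X$ has type $A$, then so do all points of a dense open subset of $\overline{\{\xi\}}$.
\end{lem}
\begin{proof}
(i) The values of such a derivation on generators of $\gtm$ satisfy the linear equations that define the derivations of the germ. By flatness they are $R$-linear combinations of solutions in $A$, so they lie in $\gtm R$. Conversely, the image in $\Omega[[u]]$ of a proper stable ideal is stable under all $\partial/\partial u_l$, so it is zero. Thus the same $R_0$ serves for all charts, and the other claims follow.

(ii) Ascent is clear. Let $y$ map to $x$, and write $R_y=R_x\ot_{\Omega_0}\Omega[[v]]$, where $\Omega_0$ is a coefficient field of $R_x$. Suppose that $A\to R_y$ is a chart and that the equations $w$ of $E$ are transversal. The derivations $\partial/\partial v_l$ kill $w$ and preserve $\gtm R_y$. So $(v,w)$ is part of a regular system of parameters of $R_y/\gtm R_y$. Therefore $A\to R_y/(v)=R_x\ot_{\Omega_0}\Omega$ is a chart with $w$ transversal. It descends to $\Omega_0$ by the fact recalled above.

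(iii) Let $A$ be the completion of $Y$ at $o$. The strict henselization at $\xi$ has the approximation property: a solution of polynomial equations in its completion can be approximated by actual solutions \cite{Po}. So there is a morphism $X_1\to Y$ from an \'etale neighborhood of $\xi$ which matches the boundaries and agrees with the given chart modulo $\gtm_\xi^2$. It induces a surjective, hence bijective, endomorphism of $A\ot R_0$. Thus it also gives a chart.

Near $\xi$, the fiber $Z$ over $o$ is regular. The surjection $\calO_Z\otimes\gr_\gtm A\to\gr_\gtm\calO_{X_1}$ is bijective near $\xi$, since its kernel is a finitely generated ideal. By the local criterion of flatness, all points of $Z$ near $\xi$ have type $A$.
\end{proof}

We may assume that the germs of $\calC$ are pairwise non-isomorphic over $\bar k$. In this section a point is {\em good} if it has a type $A\in\calC$ and $E$ is transversal at it. Its {\em level} is $\dim A$.

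Property (G1) is clear. Let $x$ be good of type $A$. Since $\calC$ is open, all points of $\Spec R_x$ are good. Those in $V(\gtm R_x)$ have type $A$, and the others have smaller level. By Lemma~\ref{typelem}(ii), this gives (G2).

By Lemma~\ref{typelem}(iii), the level is constructible on $U$, and hence upper semicontinuous. Let $x\in S$ be good. Its level is $d$, because the generic point of $V(\gtm R_x)$ lies over $U$. The preimage of $S$ in $\Spec R_x$ is reduced and is the closure of the set of points of level $d$ outside $E$. Hence $IR_x=\gtm R_x$, which proves (G3).

\subsection{Sufficiency}
We first blow up the reduced complement of $U$ and take for $E$ the exceptional divisor. By Lemma~\ref{indlem}, it remains to prove $(*)$. Let $A$ be the type of $\eta$. All choices depending on $A$ are made once and for all.

The cocharacter in (b) makes $A$ the completion of a positively graded algebra $\gr A=k[x]/J_0$ with homogeneous ideals $J_i/J_0$. The ideals $F^aA$ of elements of weight at least $a$ are $G$-stable, and the group of graded automorphisms of the germ is $L$. Fix $D\ge1$ that bounds the weights of the $x_j$ and of generators of $J_0$ and the $J_i$, for all germs of $\calC$.

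\smallskip
Step 1. {\em The weighted normal cone.}
By Lemma~\ref{typelem}(i), the ideal $(F^aA)R_\eta$ does not depend on the chart. It is open and Galois invariant, so it descends to $\calO_{X,\eta}$. Let $F^a\subseteq\calO_X$ be its contraction. Thus $F^1=I$, and $\gr^a=F^a/F^{a+1}$ is a torsion-free $\calO_S$-module.

The ideals $F^a$ commute with regular morphisms, and $F^aR_x=(F^aA)R_x$ at good points $x\in S$. Indeed, the ideals to be compared have no embedded primes and agree generically. So over $S\cap U$ the algebra $\gr=\bigoplus\gr^a$, with the initial ideals of the $I_i$, is the twist of $\gr A$ by an $L$-torsor $T$. The same holds over the local scheme of $S$ at each good point.

\smallskip
Step 2. {\em Extending the torsor.}
By (a), we have $L\times\Gm^s=\prod\GL(V_l)$. The representation $N=\bigoplus_{a\le D}\gr^aA$ of $L$ is faithful. So each $V_l$ is a quotient of a finite sum of tensor products of copies of $N$ and $N^\vee$. Fix such presentations.

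Apply the same tensor constructions to the coherent sheaf $\bigoplus_{a\le D}\gr^a$ and take images in the generic fibers of the bundles $T\times^LV_l$. This gives coherent extensions of these bundles to $S$, which are free at good points. Principalize the product of their first non-zero Fitting ideals. By (F1), the bundles now extend to vector bundles on $S$. Projecting from $\prod\GL(V_l)$ to $L$, we get an extension of $T$ to $S$.

Let $\calA=\bigoplus\calA_a$, with ideals $\calJ_i$, be the twist of $\gr A$ by the extended torsor. We recompute $F^a$ and $\gr^a$ on the new $X$. Then $\calA_a$ and $\gr^a$ have the same generic fiber, and they coincide over the points that were good initially. From now on these are the points we keep unmodified, and $\calA$ is transformed by pullback.

\smallskip
Step 3. {\em Bounding denominators.}
Let $\gtb\subseteq\calO_S$ be the ideal of all $b$ such that
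\begin{enumerate}
\item $b\gr^a\subseteq\calA_a$ and $b\calA_a\subseteq\gr^a$ for $1\le a\le D$;
\item $b$ kills the $\calO_S$-module $F^{D+1}/\sum_{a=1}^DF^aF^{D+1-a}$;
\item $b\calJ_{i,a}$ lies in the image of $I_i\cap F^a$, for all $i$ and $0\le a\le D$.
\end{enumerate}
This ideal is trivial over the initially good points. Principalize it by $X_1\to X$. Let $b\in\gtb$ locally generate its pullback, and let $e$ be as in \eqref{Ieq}. Set $\gamma=eb^2$. We claim that $\gamma^{D+2}$ satisfies (1)--(3) for the filtration $F_1$ on $X_1$.

Set $H^a=F^a\calO_{X_1}\subseteq F_1^a$, and let $1\le a\le D$. By (1), multiplication by $b^2$ on $\gr^a$ factors through the vector bundle $\calA_a$. So $b^2$ kills the torsion of $\calO_{S_1}\otimes\gr^a$. This module surjects onto $H^a/(H^{a+1}+I_1H^a)$, and elements of $H^a\cap F_1^{a+1}$ come from torsion elements. Since $eI_1=H^1$, we get
\[
\gamma\,(H^a\cap F_1^{a+1})\subseteq H^{a+1}.
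\]
Starting from $eF^1_1=H^1$, induction gives $\gamma^aF_1^a\subseteq H^a$ for $a\le D+1$. The claim now follows from (1)--(3) on $X$.

Changing notation, we have a functorial invertible ideal on $S$, trivial over the initially good points, whose local generator $b$ satisfies (1)--(3).

\smallskip
Step 4. {\em The weighted blow up.}
Lift $b$ locally to $\calO_X$, and set $\beta=b^{D+4}$. For $1\le a\le D$, let $\calR^a\subseteq F^a$ be the preimage of $b^a\calA_a\subseteq\gr^a$. By (1),
\begin{equation}\label{Req}
F^{a+1}+b^{a+1}F^a\subseteq\calR^a .
\end{equation}
The ideals $\calR^a$ and $\gtw=(b)+I$ are globally defined, and $\gtw^{D+4}+\calR^1=(\beta)+\calR^1$.

Let $X'$ be the Proj of the Rees algebra generated by $\gtw^{D+4}$ in degree $1$ and by the $\calR^a$ in degrees $a$. It is the blow up of a graded piece of this algebra, whose degree can be chosen depending only on $D$. The center is supported on $V(b)\cap S$. We replace $E$ by its pullback.

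The strict transform of $S$ lies in the chart
\[
\calO'=\calO_X[\calR^a/\beta^a:1\le a\le D].
\]
Give $\calR^a/\beta^a$ weight $a$, and let $F'^a\subseteq\calO'$ be generated by the products of weight at least $a$. We claim that
\begin{equation}\label{Feq}
F^{a+1}/\beta^a\subseteq F'^{a+1}\qquad\text{for }0\le a\le D.
\end{equation}
For $a<D$, we have $\beta F^{a+1}\subseteq\calR^{a+1}$ by \eqref{Req}. For $a=D$, condition (2) and \eqref{Req} give $\beta F^{D+1}\subseteq\sum_l\calR^l\calR^{D+1-l}$.

By \eqref{Feq}, the ring $\calO'/F'^1$ is a quotient of $\calO_S$. Also, there are well-defined maps $\calA_a\to F'^a/F'^{a+1}$ for $a\le D$, sending $\psi$ to $g/\beta^a$, where $g\in\calR^a$ lifts $b^a\psi$. They are multiplicative up to degree $D$, and their images generate $\gr_{F'}\calO'$. By the choice of $D$, they define a surjection $\calA\to\gr_{F'}\calO'$. It is bijective at $\eta$ and $\calA$ is torsion-free, so it is an isomorphism. In particular, $S$ and $E|_S$ are unchanged.

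The initial ideal of the new $I_i$ lies in $\calJ_i$, since this holds at $\eta$ and $\calA/\calJ_i$ is torsion-free. Conversely, if $\psi\in\calJ_{i,a}$ and $1\le a\le D$, then by (3) we can choose the lift $g$ in $I_i$. So the initial ideal equals $\calJ_i$ when $\calJ_i$ is proper. If $\calJ_i=\calA$, then $b+h\in I_i$ for some $h\in I$. Here $h/b\in F'^1$ by \eqref{Req}, so the new $B_i$ misses $S$.

\smallskip
Step 5. {\em Every point $s\in S$ is now good.}
Choose a $k$-algebra section of $R_s\to R_0=R_s/F'^1R_s$ whose image contains the equations of $E$. This is possible because $E|_S$ is snc. The torsor is trivial over $R_0$. Lifting the generators of $\gr A$ gives a surjection $R_0[[x]]\to R_s$. By Step 4, its kernel $I_0$ and the preimages of the $I_i$ have initial ideals $J_0R_0[x]$ and $J_iR_0[x]$.

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}R_0$. Then $\Omega[[x]]/I_0\Omega[[x]]$ is the completed strict henselization of $R_s$ at the prime $F'^1R_s$, which lies over $\eta$. So it is isomorphic to $A\ot\Omega$, compatibly with the boundaries and the filtrations. The associated graded isomorphism is an element of $L(\Omega)$, and we may correct it to be the identity.

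Lifting this isomorphism to $\Omega[[x]]$ verifies the hypothesis of Lemma~\ref{riglem}. Hence $R_s\simeq A\ot R_0$, and $s$ is good. All constructions commute with regular morphisms, so $(*)$ is proved.\qed

\subsection{Necessity}\label{necsec}
Assume that $k=\bar k$ and that a desingularization preserving $\calC$ exists. Fix $A\in\calC$, and set $O=k[[w]]$ and $K=k((w))$.

We apply the desingularization to two test schemes $X$. In both cases $U=\{w\ne0\}$. The maximal level on $U$ is $\dim A$, and it is attained exactly along a regular curve $S$ of type $A$ with parameter $w$. Let $s'$ be the point with $w=0$ on the strict transform $S'\simeq S$. Since $s'$ is good, the proof of (G3) shows that it has type $A$, and that $\gtm R_{s'}$ is the ideal of $S'$. So there is an $O$-isomorphism $R_{s'}\simeq A[[w]]$.

By functoriality, an automorphism of the data that fixes $w$ and acts trivially on $S$ lifts to $X'$. It fixes $s'$, and so it defines an element of $G(O)$.

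\smallskip
Step 1. {\em Condition (b) holds.}
Choose minimal generators $x_1,\dots,x_c$ of $\gtm$ such that $\delta x_j\in(x_{j+1},\dots,x_c)+\gtm^2$ for all $\delta\in\Lie G_u$. Set $y_j=x_j/w^{c+j}$. Let $X$ be the spectrum of the completion of $A[[w]][y_1,\dots,y_c]$ at $(w,y)$, with the boundary induced from $A$. The morphism $U\to\Spec A$ is regular, and $S=V(y)$.

The homomorphism $A[[w]]\to R_{s'}\simeq A[[w]]$ becomes an isomorphism after inverting $w$ and completing along $\gtm$. So it defines an element $g\in G(K)$. Since $y_j\in\gtm R_{s'}$, the matrix of $g$ on $\gtm/\gtm^2$ has entries in $wO$.

For $\delta\in\Lie G_u$, our choice of exponents gives
\[
w^{-1}\delta(y_j)\in(y_{j+1},\dots,y_c)+(y)^2 .
\]
So $\exp(w^{-1}\delta)$ is an automorphism of the data, and $g\exp(w^{-1}\delta)g^{-1}\in G_u(O)$. Taking logarithms, we see that the matrix of $g$ on each finite-dimensional $G$-quotient of $\Lie G_u$ has entries in $wO$.

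Thus all eigenvalues of $g$ in these representations have positive valuation. They are also the eigenvalues of the image of $g$ in $L(K)$. The semisimple part of a power of that image is conjugate over $\bar K$ into a fixed maximal torus $T\subseteq L$. Its valuation is a rational cocharacter of $T$ which is positive on all weights of $\gtm/\gtm^2$ and $\Lie G_u$. Average it over $N_L(T)/T$ and clear denominators. The result is central in $L$ and satisfies (b).

\smallskip
Step 2. {\em The group $L$ is connected, and each $\theta\in L$ of finite order lies in the image of a cocharacter $\mu$ with $Z_L(\mu)=Z_L(\theta)$.}
By Step 1, $A$ is the completion of a graded algebra $\gr A$ on which $L$ acts. Set $Y=\Spec\gr A$. The closure of each $\Gm$-orbit contains the vertex. So all points of $Y$ have types in $\calC$, by Lemma~\ref{typelem}(ii) applied to the action and projection morphisms.

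Let $n$ be the order of $\theta$, let $\zeta$ be a primitive $n$-th root of unity, and write $w=v^n$. Let $\sigma$ send $v$ to $\zeta v$. Take for $X$ the spectrum of the ring of $\theta\sigma$-invariants in $(\gr A)[v]$, with the induced boundary. The reductive group $Z=Z_L(\theta)$ acts on $X$.

As in Step 1, we obtain an element $g\in G(k((v)))$. It takes $\theta\sigma$-invariants to $\sigma$-invariants, so
\[
\sigma(g)=g\theta,\qquad gZ(k)g^{-1}\subseteq G(O).
\]
Project these relations to $L$. The first one shows that $\theta$ is trivial in $\pi_0(L)$. Each component of $L$ contains an element of finite order, so $L$ is connected.

Let $V$ be a faithful representation of $L$. The lattice $\Lambda=g^{-1}V[[v]]$ is $Z$-stable and has a basis fixed by $\theta\sigma$. Let $V^j\subseteq V$ be the reduction modulo $v$ of $v^j\Lambda\cap V[[v]]$. This filtration is $Z$-stable. Since $\theta\sigma-\zeta^j$ maps $v^j\Lambda$ to $v^{j+1}\Lambda$, the element $\theta$ acts on $V^j/V^{j+1}$ by $\zeta^j$.

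By the Cartan decomposition of $g$, the filtration is defined by a cocharacter $\mu$ of $L$. The reductive group $Z$ lies in the corresponding parabolic subgroup, and hence in one of its Levi subgroups. So we may choose $\mu$ commuting with $Z$. Then $\theta=\mu(\zeta)$ and $Z=Z_L(\mu)$.

\smallskip
Step 3. {\em Condition (a) holds.}
Step 2, applied to central elements, shows that the center of $L$ is connected. It also shows that the centralizer of each element of finite order is a Levi subgroup.

If $L$ had a simple factor not of type $A$, the highest root of that factor would have a coefficient greater than one. The corresponding element of finite order has a proper centralizer of full semisimple rank, see \cite{BS}. Such a subgroup is not a Levi subgroup. Hence $[L,L]$ is a quotient of a product $\prod\SL_{n_l}$ by a central subgroup.

Suppose that $z\ne1$ lies in this subgroup. Then $z=[a,b]$, where $a$ is diagonal of finite order and $b$ consists of scalar multiples of cyclic permutation matrices. Let $\theta$ be the image of $a$. Taking the commutator with $a$ defines a non-constant map from $Z_L(\theta)$ to a finite group. This is impossible, because Levi subgroups are connected. So $[L,L]=\prod\SL_{n_l}$.

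The standard representation of each $\SL_{n_l}$ extends to $L$, because its highest weight extends to a maximal torus. We obtain an embedding
\[
L\hookrightarrow\widetilde L=\prod\GL_{n_l}\times L/[L,L]
\]
which is an isomorphism on derived groups. The center of $L$ is a subtorus of the center of $\widetilde L$. If $Z'$ is a complementary subtorus, then $\widetilde L=L\times Z'$. This completes the proof of Theorem~\ref{classth}.\qed

\subsection{Examples}\label{examsec}

\begin{exam}
Each germ in (i)--(iv) lies in a finite open set satisfying (a) and (b).

(i) {\em Toroidal singularities.} Let $A=k[[Q]]$ for a sharp toric monoid $Q$, with the toric prime divisors as the boundary. An automorphism multiplies each monomial by a unit. So $L$ is the torus, and any positive grading of $Q$ satisfies (b). This gives a counterpart for qe schemes of the toroidal compactification of \cite{W1}.

(ii) {\em Snc schemes of any embedding codimension.} Take a union of coordinate subspaces that spans $\bfA^c$. Let the boundary be a family of coordinate subspaces of this union which has zero intersection and includes all irreducible components. The linear automorphisms are given by a block triangular pattern, so $L$ is a product of general linear groups. Let $W_j$ be the span of the orbit of $x_j$ under linear automorphisms. Giving $x_j$ the weight $2c-\dim W_j$ satisfies (b). Semi-snc and stable-snc pairs with labeled components are special cases.

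(iii) {\em Hyperplane arrangements.} For labeled hyperplanes in $\bfA^c$ with zero intersection, the linear automorphisms form a split torus. The homotheties satisfy (b).

(iv) {\em Brieskorn singularities} $\sum_{j=1}^cx_j^{a_j}=0$, with $c\ge2$, pairwise coprime $a_j\ge2$ and empty boundary. The derivations are generated by the Euler field and the Hamiltonian fields. The latter have weights proportional to $1-1/a_i-1/a_j>0$. So $L$ is the group of graded automorphisms. By coprimality this group is diagonal and equals $\Gm$. The cusp and $E_8$ are special cases.

(v) {\em Ordinary double points} $\sum_{j=1}^cx_j^2=0$, with $c\ge2$, violate (a). Here $L$ is the group of orthogonal similitudes. It is disconnected for even $c$, and its derived group is $\mathrm{SO}_c$ for odd $c$. The case $c=2$ is the obstruction given by the Whitney umbrella.
\end{exam}

\begin{exam}\label{limexam}
(i) Compare this example with \cite{BV2}. Let $\omega$ be a primitive cube root of unity, and consider the three surfaces
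\[
B_j=\{(s\omega^j,s\omega^{2j},sw,w)\}\subset\bfA^4_{\mathbf C},\qquad j=0,1,2.
\]
They form a coordinate boundary everywhere except at the origin. Blowing up the origin reproduces the same configuration in the $w$-chart. At all other points the transforms form a coordinate boundary together with the exceptional divisor. So no sequence whose centers avoid all intermediate good loci can resolve $B$.

(ii) The germ $A=k[x,y]/(x,y)^2$ with the ideals $(x)$ and $(y)$ satisfies (a) and (b). Let $X=\Spec A[w]$, with the ideals $(x)$ and $(x+wy)$, and let $U=\{w\ne0\}$. The only non-empty regular center outside $U$ is the origin, and blowing it up reproduces the same data. So the centers in Theorem~\ref{classth} cannot always be regular.
\end{exam}

\end{document}
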